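\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\RHom{RHom}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Scal}{\mathcal S}
\newcommand{\lfr}{\mathfrak l}
\newcommand{\cfr}{\mathfrak c}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\wfr}{\mathfrak w}
\newcommand{\Zfr}{\mathfrak Z}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
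\newtheorem{expl}[theo]{Example}

\title{On standard modules and the stack of L-parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a split $p$-adic group with connected center we compute the image of every standard module of the Iwahori-Hecke algebra in the derived category of coherent sheaves on the stack of L-parameters. For $\GL_n$ it is the structure sheaf of a Cohen-Macaulay closed substack, a flat limit of orbit closures. This removes the hypothesis of regular semi-simplicity from a theorem of Hellmann. For other groups the image is computed by a logarithmic fixed point scheme, and it need not be a sheaf: a discrete series representation of $F_4$ gives a complex with cohomology in more than one degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group with connected center over a non-archimedean local field with residue field $\mathbb F_q$, and let $\check G\supset\check B\supset\check T$ be its dual group over $\C$, with Weyl group $W$. Kazhdan and Lusztig \cite{KL} classified the simple modules over the Iwahori-Hecke algebra $\Hcal$ of $G$ as the unique simple quotients of the \emph{standard modules} $\pi_{s,N,\rho}$. Here $(s,N)$ is a point of
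\[X_{\check G}=\{(\varphi,N)\in\check G\times\Lie\check G\mid\Ad(\varphi)N=q^{-1}N\}\]
with $s$ semi-simple, and $\rho$ is a suitable representation of the component group of its centralizer. For $\GL_n$ the standard modules are the values ${\rm LL^{mod}}(\varphi,N)$ of the modified local Langlands correspondence.

Hellmann \cite{Hel} conjectured that this classification lifts to a fully faithful functor
\[R_G:{\bf D}^b(\Hcal\text{-mod}_{\rm fg})\longrightarrow{\bf D}^b_{\rm Coh}([X_{\check G}/\check G])\]
that is linear over the center $\Zfr=\Ocal(\check T/W)$ and compatible with parabolic induction. Ben-Zvi, Chen, Helm and Nadler constructed such a functor \cite[Theorem 1.9]{BZCHN}. It sends $\Hcal$ to the coherent Springer sheaf $\Scal$, the direct image of the structure sheaf of the derived stack $[{\bf X}_{\check B}/\check B]$. Zhu \cite{Zhu} and Propp \cite{Propp} proved that $\Scal$ lies in degree zero.

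In this paper we determine the complexes $R_G(\pi_{s,N,\rho})$. For $\GL_n$ and \emph{regular semi-simple} $\varphi$, Hellmann showed that ${\rm LL^{mod}}(\varphi,N)$ goes to the structure sheaf of the orbit closure of $(\varphi,N)$ \cite[Theorem 1.5]{Hel}. (At these central characters his functor agrees with $R_G$, by \cite[Theorem 1.6]{Hel}.) For arbitrary groups and parameters he anticipated, in \cite[Remark 3.3 (b)]{Hel} and its footnote, a sheaf with support
\begin{equation}\label{support}
\{(\varphi',N')\in X_{\check G}\mid(\varphi'^{\rm ss},N')\in\overline{\check G\cdot(\varphi^{\rm ss},N)}\}.
\end{equation}
We prove a precise form of this for $\GL_n$, and disprove it in general.

Let first $G=\GL_n$. Let $X_{\bf m}\subset X_{\check G}$ be the locus where $N$ has $m_r$ Jordan blocks of size $r$, for all $r$. The characteristic polynomials of $\varphi$ on the spaces $\ker N^r/(\ker N^{r-1}+N\ker N^{r+1})$ define a morphism
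\[X_{\bf m}\longrightarrow\Theta_{\bf m}=\prod\nolimits_r\Sym^{m_r}\mathbb G_m.\]
Let $\Gamma_{\bf m}\subset X_{\check G}\times\Theta_{\bf m}$ be the reduced closure of its graph. For $(\varphi,N)\in X_{\bf m}(\C)$ we define the closed subscheme $X_{[\varphi,N]}\subset X_{\check G}$ as the scheme-theoretic fiber of $\Gamma_{\bf m}$ over the image of $(\varphi,N)$ in $\Theta_{\bf m}$.

\begin{theo}\label{theoGLn}
Let $G=\GL_n$. For every $(\varphi,N)\in X_{\check G}(\C)$,
\[R_G({\rm LL^{mod}}(\varphi,N))\cong\Ocal_{[X_{[\varphi,N]}/\check G]}.\]
The morphism $\Gamma_{\bf m}\to\Theta_{\bf m}$ is flat. The scheme $X_{[\varphi,N]}$ is Cohen-Macaulay of dimension $n^2-\dim\ker N$, and its underlying set is \eqref{support}. If $\varphi$ is regular semi-simple, it is the reduced orbit closure of $(\varphi,N)$.
\end{theo}

For a generic irreducible representation one obtains a whole scheme-theoretic fiber of $X_{\check G}\to\check T/W$, so all these fibers are Cohen-Macaulay (Corollary \ref{generic}). The scheme $X_{[\varphi,N]}$ is not always reduced (Example \ref{nonreduced}).

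We deduce the theorem from a formula that holds for all $G$. Let $L$ be the centralizer of $s$, with Lie algebra $\lfr$, and let $V\subset\Lie\check G$ be the $q^{-1}$-eigenspace of $s$. Let $C\subset L$ be the stabilizer of $N\in V$, with Lie algebra $\cfr$, and put $A=C/C^\circ$ and $\Lambda=\Ocal(\cfr)^{C^\circ}$. Choose a smooth $L\times A$-variety $Y$ containing $L/C^\circ$ as the complement of a simple normal crossing divisor $D$, such that the orbit map extends to a projective morphism $f:Y\to V$. The action of $\lfr$ is a section of $T_Y(-\log D)$ on $\lfr\times Y$. Let $Z$ be its derived zero locus. We will see that $R\Gamma([Z/L],\Ocal)=\Lambda$, so we may form the derived fiber $Z_0$ of $Z$ over the origin of $\Spec\Lambda$. The formula $(x,y)\mapsto(s\exp x,f(y))$ defines a morphism $\mu:[Z_0/L]\to[X_{\check G}/\check G]$.

\begin{theo}\label{theogeneral}
For every standard module of $\Hcal$,
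\[R_G(\pi_{s,N,\rho})\cong\big(R\mu_*\Ocal_{[Z_0/L]}\otimes\rho\big)^A.\]
The support of this complex is contained in the set \eqref{support} attached to $(s,N)$, with equality if $\rho$ is trivial.
\end{theo}

Outside type $A$ the Cohen-Macaulay property already fails for generic discrete series (Corollary \ref{notCM}). Even the expectation that one obtains a sheaf is false.

\begin{theo}\label{theoF4}
Let $G$ be of type $F_4$. Let $\pi$ be the discrete series module with real central character attached to the nilpotent class $F_4(a_3)$ and the two-dimensional irreducible representation of $A=\mathfrak S_4$. Then $R_G(\pi)$ has non-zero cohomology in degree $0$ and in some odd degree.
\end{theo}

We do not decide whether the complexes are sheaves for the other classical groups, and we do not treat groups with disconnected center.

Let us indicate where the methods come from. The description of the completions of $X_{\check G}$ and $\Scal$ by fixed point schemes is due to Ben-Zvi, Chen, Helm and Nadler \cite{BZCHN2}. The use of weights to compare Ext groups across a stratum goes back to Teleman \cite{Te} and Halpern-Leistner \cite{HL}. P\u{a}durariu and Toda \cite{PT} use it to define extension functors from open substacks. Bertoloni Meli and Koshikawa \cite{BMK} apply these to L-parameters and classify the cuspidal coherent sheaves. Our logarithmic complexes play the role of such extensions, and have the advantage that their cohomology can be computed. For $\GL_n$ the main input is the theorem of Bezrukavnikov and Riche \cite{BR} on the components of the Steinberg variety, which we transport along Zelevinsky's embedding \cite{Ze}.

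\section{Fixed point schemes and L-parameters}

We fix $s\in\check T$ and keep the notation $L,V$. The group $L$ is connected, since the derived group of $\check G$ is simply connected. It has finitely many orbits on $V$, and we write $O'\le O$ if $O'\subset\overline O$. Put
\[X=\{(x,v)\in\lfr\times V\mid[x,v]=0\}.\]
The part $X_O$ lying over an orbit $O$ is a vector bundle on $O$ of total dimension $\dim L$. Hence $X$ is a complete intersection with equivariantly trivial canonical bundle, and its components are the closures of the $X_O$. We write $\D=R\mathcal Hom(-,\Ocal_X)$, and $\langle\cdots\rangle$ for the thick subcategory generated by a set of objects. Unless indicated otherwise, $\RHom$ is taken on $[X/L]$.

\subsection{Logarithmic fixed point schemes}

We recall some facts on Du Bois complexes, see \cite[7.3]{PS}. Let $Q$ be a variety over a base variety, and let $\overline Q\supset Q$ be a relative compactification with structure map $f$. The complex
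\[\Omega_c(Q)=\bigoplus\nolimits_pRf_*\underline\Omega^p_{\overline Q,\overline Q\setminus Q}[p]\]
is independent of $\overline Q$, local on the base and functorial for automorphisms. A closed subvariety $Q'\subset Q$ gives an exact triangle
\begin{equation}\label{triangle}
\Omega_c(Q\setminus Q')\longrightarrow\Omega_c(Q)\longrightarrow\Omega_c(Q').
\end{equation}
Let $\Omega(Q)$ be the Grothendieck dual of $\Omega_c(Q)$. If $\overline Q=Y$ is smooth and $D=Y\setminus Q$ is a simple normal crossing divisor, then
\[\Omega_c(Q)=\bigoplus\nolimits_pRf_*\Omega^p_Y(\log D)(-D)[p],\qquad\Omega(Q)=\bigoplus\nolimits_pRf_*\Omega^p_Y(\log D)[p].\]

By a \emph{pair} $(Y,D)$ we mean a smooth $L$-variety $Y$ with an equivariant projective morphism $f:Y\to V$ and an $L$-stable simple normal crossing divisor $D$. We define pairs over an $L$-stable open subset of $V$ in the same way. Let $Z(Y,D)\subset\lfr\times Y$ be the derived zero locus of the section of $T_Y(-\log D)$ given by the action. Its structure sheaf is the Koszul complex
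\begin{equation}\label{koszul}
\bigoplus\nolimits_p\Ocal_\lfr\boxtimes\Omega^p_Y(\log D)[p],
\end{equation}
whose differential is contraction with the vector field of $x\in\lfr$. There is a proper morphism $f:Z(Y,D)\to Z(V,\emptyset)=X$, and we set
\[K(Y,D)=Rf_*\Ocal_{Z(Y,D)}\in{\bf D}^b_{\rm Coh}([X/L]),\qquad K(Y)=K(Y,\emptyset).\]
These complexes are graded by the degree in $x$ plus the degree of the form. The direct image of $K(Y,D)$ on $\lfr\times V$ has derived restriction $\Omega(Y\setminus D)$ to $\{0\}\times V$.

\begin{lem}\label{basic}
{\rm(i)} $K(Y,D)$ depends only on the $L$-variety $Y\setminus D$ over $V$.\\
{\rm(ii)} $\D K(Y,D)\cong Rf_*\Ocal_{Z(Y,D)}(-D)$. In particular $K(Y)$ is self-dual.\\
{\rm(iii)} The cone of $K(Y)\to K(Y,D)$ lies in the thick subcategory generated by the $K(D_I)$, where $D_I$ runs over the intersections of one or more components of $D$.\\
{\rm(iv)} Let $\tilde Y\to Y$ be the blow-up of a smooth $L$-stable center $Y_1$, with exceptional divisor $\tilde Y_1$. Then $K(Y)\to K(\tilde Y)$ and $K(Y_1)\to K(\tilde Y_1)$ have isomorphic cones.
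\end{lem}
\begin{proof}
Pullback of forms commutes with contraction, and isomorphisms can be detected on the graded pieces of the filtration of \eqref{koszul} by $p$. This proves (i), as any two compactifications are dominated by a third. Together with \eqref{triangle} it proves (iv). The canonical bundle of $Z(Y,D)$ is the restriction of $\omega_{\lfr\times Y}\otimes\det T_Y(-\log D)=\Ocal(-D)$, which gives (ii). For (iii), filter \eqref{koszul} by the number of logarithmic poles. This is a filtration by dg-modules over $\Ocal_{Z(Y,\emptyset)}$, and the residue identifies its $j$-th graded piece with $\bigoplus_{|I|=j}\Ocal_{Z(D_I,\emptyset)}[j]$.
\end{proof}

Let $\Ccal$ be the thick subcategory generated by all $K(Y)$. By the lemma it is stable under $\D$ and contains all $K(Y,D)$.

A pair is \emph{adapted} to an orbit $O$ if $Y\setminus D=f^{-1}(O)$ and, for every $O'<O$, the ideal of $\overline{O'}$ generates an invertible ideal of $\Ocal_Y$. By equivariant principalization, a connected $Y$ with $f(Y)=\overline O$ gives rise to an adapted pair after blowing up smooth $L$-stable centers that lie over $\overline O\setminus O$.

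\subsection{Completion at a central character}

Let $\hat\Zfr$ be the completion of $\Zfr$ at $s$. The map $x\mapsto s\exp x$ identifies it with the completion of $\Ocal(\lfr)^L$ at $0$. A hat denotes base change to $\Spec\hat\Zfr$.

Let $\Bcal$ be the flag variety of $\check G$. Its fixed locus $\Bcal^s$ is a disjoint union of copies $\Bcal_\theta$ of the flag variety of $L$, indexed by the image $\theta\in W\cdot s$ of $s$ in the torus quotient of a Borel subgroup. Put
\[Y_\theta=\{(v,\mathfrak b)\in V\times\Bcal_\theta\mid v\in\mathfrak b\}.\]

\begin{lem}[compare \cite{BZCHN2}]\label{completion}
There is an isomorphism $[\hat X_{\check G}/\check G]\cong[\hat X/L]$ under which $\hat\Scal=\bigoplus_\theta\hat K(Y_\theta)$. The ring $\Ocal(\check T)$ acts on $\hat K(Y_\theta)$ through its completion at $\theta$.
\end{lem}
\begin{proof}
By Luna's slice theorem, $g\mapsto sg$ identifies the base changes of $[L/L]$ and $[\check G/\check G]$. The Grothendieck resolution of $\check G$ becomes a disjoint union, indexed by $\theta$, of copies of that of $L$. The exponential identifies $\hat\lfr$ with $\hat L$, compatibly with these resolutions. Indeed it does so modulo every power of the maximal ideal of $\hat\Zfr$, and the isotypic components of the coordinate rings are finite $\hat\Zfr$-modules.

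For $\varphi=s\exp x$ the operator $\Ad(\varphi)-q^{-1}$ is invertible on each eigenspace of $s$ other than $V$. On $V$ it is ${\rm ad}(x)$ times an invertible operator. The same holds inside each $\mathfrak b\in\Bcal_\theta$ containing $x$. So the derived equations of $X_{\check G}$ and ${\bf X}_{\check B}$ become those of $X$ and of the $Z(Y_\theta,\emptyset)$.
\end{proof}

\subsection{Weights along an orbit}\label{sectionweights}

Fix an orbit $O$ and $N\in O$, and define $C,A,\Lambda$ as in the introduction. The Zariski closure of the group generated by $(s,q^{-1})\in\check T\times\mathbb G_m$ surjects onto $\mathbb G_m$. Hence the closure of the group generated by $s$ has a cocharacter $\tau$ that acts on $V$ with a single weight $2k>0$. Choose an $\mathfrak{sl}_2$-triple $(N,h,N^-)$ with $h\in\lfr$ and $\Ad(s)N^-=qN^-$. We regard $h$ as a cocharacter and put
\[\lambda=\tau-kh,\qquad\wfr=V\cap\ker{\rm ad}(N^-),\qquad S=N+\wfr.\]
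Then $\lambda$ is a cocharacter of $C$, and \emph{weight} will mean weight for $\lambda$. By $\mathfrak{sl}_2$-theory, $V=[\lfr,N]\oplus\wfr$ and $\wfr$ has positive weights. Moreover $C=C^r\ltimes C^u$, where the centralizer $C^r$ of $\lambda$ is reductive and $\cfr^u$ has negative weights. In particular $\Lambda=\Ocal(\cfr^r)^{(C^r)^\circ}$ is a graded polynomial ring, finite over $\Ocal(\lfr)^L$.

As $\lambda$ contracts $S$ to $N$, the map $S\to[V/L]$ is smooth. We denote base change to $S$ by a subscript, and write $i:\{N\}\to S$. The action gives a surjection $\lfr\otimes\Ocal_S\to(V/\wfr)\otimes\Ocal_S$. Its kernel is a vector bundle $E_S\to S$ with fiber $\cfr$ at $N$, and $X_S\subset E_S$ is cut out by a regular section of $\wfr\otimes\Ocal$. For a pair $(Y,D)$ there is an exact sequence
\[0\to T_{Y_S}(-\log D_S)\to T_Y(-\log D)|_{Y_S}\to(V/\wfr)\otimes\Ocal\to0.\]
So $Z(Y,D)_S$ is the derived zero locus in $E_S\times_SY_S$ of a section of $T_{Y_S}(-\log D_S)$. Hence, as a complex on $E_S$, the object $K(Y,D)_S$ has a finite filtration with
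\begin{equation}\label{slice}
{\rm gr}\,K(Y,D)_S=\Ocal_{E_S}\otimes_{\Ocal_S}\Omega(Y_S\setminus D_S).
\end{equation}

\begin{lem}\label{weights}
{\rm(i)} The weights of $Li^*\Omega(Y_S)$ are $\le0$. If the smooth projective variety $Y_S^\lambda$ has only cohomology of type $(p,p)$, then the part of weight $0$ lies in degree $0$ and is isomorphic to $H^*(Y_S^\lambda)$ as a representation of $C^r$.\\
{\rm(ii)} Let $(Y,D)$ be adapted to an orbit $O'>O$. Then through each point of $Y_S^\lambda$ passes a component of $D_S$ whose normal line has positive weight, and the weights of $i^!\Omega(Y_S\setminus D_S)$ are $>0$.
\end{lem}
\begin{proof}
As $Y_S$ is projective over $S$, it is filtered by the attracting cells of the components of $Y^\lambda_S$. The cohomology of a vector bundle $\mathcal V$ with supports in a cell of codimension $c$, with normal bundle $\mathcal N$, is filtered by the cohomology of the cell with coefficients in $\mathcal V\otimes\det\mathcal N\otimes\Sym\mathcal N[-c]$. The bundle $\mathcal N$ and the coordinates along the fibers of the cell have negative weights. So the weights that occur are bounded above by those of $\mathcal V\otimes\det\mathcal N$ on the fixed component.

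Let $a_1,\dots,a_d$ be the tangent weights at a fixed point, the first $r$ being normal to the components of $D_S$ through it. For $\mathcal V=\Omega^p(\log D_S)(-D_S)$ each weight of $\mathcal V\otimes\det\mathcal N$ has the form
\begin{equation}\label{bound}
-\sum_{j\in I}a_j+\sum_{a_j<0}a_j\ \le\ -\sum_{j\in I,\ a_j>0}a_j,\qquad\{1,\dots,r\}\subset I\subset\{1,\dots,d\}.
\end{equation}
If $D=\emptyset$ the weights are $\le0$, and the part of weight zero is the bundle of $(p-c)$-forms on the fixed component. The functor $Li^*$ is computed by tensoring with a Koszul complex $\bigwedge^\bullet\wfr^\vee$, and $\wfr^\vee$ has negative weights. This proves (i).

In (ii), the ideal of $\overline O$ is generated on $S$ by eigenfunctions of negative weight. Near a fixed point of $Y_S$ one of them defines a divisor supported on $D_S$. Hence $a_j>0$ for some $j\le r$, and \eqref{bound} is negative. So $Li^*\Omega_c(Y_S\setminus D_S)$ has negative weights. Its dual is $i^!\Omega(Y_S\setminus D_S)$.
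\end{proof}

\begin{lem}\label{local}
Let $U\subset V$ be an $L$-stable open subset in which $O$ is closed, and let $(Y',\emptyset)$ and $(Y,D)$ be pairs over $U$. Assume that
\[\mathcal A=\RHom_\C\big(Li^*\Omega(Y'_S),\,i^!\Omega(Y_S\setminus D_S)\big)\]
has weights $\ge0$, and let $\mathcal A_0$ be its part of weight $0$. Then the cohomology of $R\mathcal Hom(K(Y'),K(Y,D))$ with supports in $[X_O/L]$ is computed by a finitely filtered complex with associated graded $(\Ocal(\cfr^r)\otimes\mathcal A_0)^{C^r}$.
\end{lem}
\begin{proof}
Put $\Fcal=K(Y')_S$ and $\Gcal=K(Y,D)_S$, and consider the bounded below complexes
\[\mathcal E=i^!\RHom_{X_S}(\Fcal,\Gcal),\qquad\mathcal E'=i^!\RHom_{E_S}(\Fcal,\Gcal).\]
By \eqref{slice}, $\mathcal E'$ is filtered with associated graded $\Ocal(\cfr)\otimes\mathcal A$. So it has weights $\ge0$, and ${\rm gr}\,\mathcal E'_0=\Ocal(\cfr^r)\otimes\mathcal A_0$.

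For the regular embedding $\iota:X_S\to E_S$, the complex $L\iota^*\iota_*\Fcal$ is filtered by the $\Fcal\otimes\bigwedge^j\wfr^\vee[j]$. Hence the cone of $\mathcal E\to\mathcal E'$ is filtered by the $\mathcal E\otimes\bigwedge^j\wfr[-j]$ with $j\ge1$. By induction on the cohomological degree, $\mathcal E$ has weights $\ge0$. The cone then has weights $>0$, so $\mathcal E_0=\mathcal E'_0$.

Finally, the powers of the ideal of $O$ give an exhaustive increasing filtration of the cohomology with supports, with graded pieces
\[R\Gamma(C,\Sym^j\wfr\otimes\mathcal E)=\big(\textstyle\bigwedge^\bullet(\cfr^u)^\vee\otimes\Sym^j\wfr\otimes\mathcal E\big)^{C^r}.\]
Both $(\cfr^u)^\vee$ and $\wfr$ have positive weights, so only $\mathcal E_0^{C^r}$ remains.
\end{proof}

\begin{prop}\label{excision}
Let $(Y,D)$ be adapted to $O$ and let $\Fcal\in\Ccal$. Then $\RHom(\Fcal,K(Y,D))$ does not change under restriction to the open subset $U_O=V\setminus(\overline O\setminus O)$.
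\end{prop}
\begin{proof}
We may assume $\Fcal=K(Y')$. Remove the orbits in $\overline O\setminus O$ one at a time, in order of increasing dimension. At each of them the complex $\mathcal A$ has positive weights by Lemma \ref{weights}. So the cohomology with supports vanishes by Lemma \ref{local}.
\end{proof}

\subsection{Standard objects}

Let $(Y,D)$ be an $A$-equivariant pair adapted to $O$ with $Y\setminus D=L/C^\circ$, and put $\Delta_O=K(Y,D)$. Over $U_O$ this is the direct image of the structure sheaf along $[\cfr/C^\circ]\to[\cfr/C]=[X_O/L]$. Proposition \ref{excision}, applied to $\Fcal=K(V)=\Ocal_X$, gives
\begin{equation}\label{functions}
R\Gamma([Z(Y,D)/L],\Ocal)=R\Gamma(C^\circ,\Ocal(\cfr))=\Lambda,
\end{equation}
where the last equality again holds for weight reasons. Thus $\Lambda\rtimes A$ acts on $\Delta_O$. For a bounded complex $M$ of finitely generated $\Lambda\rtimes A$-modules we put
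\[J_O(M)=(\Delta_O\otimes^L_\Lambda M)^A.\]
We regard representations of $A$ as modules on which $\Lambda$ acts through its augmentation. By Lemma \ref{basic} (i), the right hand side in Theorem \ref{theogeneral} is $J_O(\rho)$.

\begin{prop}\label{structure}
{\rm(i)} Let $(Y',\emptyset)$ be a pair such that $Y_S'^\lambda$ has only cohomology of type $(p,p)$. Then $\RHom(K(Y'),J_O(\rho))\cong(H_*(Y_S'^\lambda)\otimes\rho)^A$, placed in degree $0$.\\
{\rm(ii)} The functor $J_O$ is fully faithful with image $\langle\Delta_O\rangle$.\\
{\rm(iii)} Every $\Fcal\in\Ccal$ is a successive extension of objects $J_O(M_O)$, one for each orbit, with the smaller orbits appearing as subobjects. For such an extension and any $M$,
\begin{equation}\label{pairing}
\RHom(\D\Fcal,J_O(M))\cong(M_O\otimes^L_\Lambda M)^A.
\end{equation}
\end{prop}
\begin{proof}
(i) By Proposition \ref{excision} we may compute over $U_O$. There $\Delta_O$ is supported on $X_O$, and $i^!\Omega(Y_S)=\C[A]\otimes\bigoplus_j\bigwedge^j\wfr[-j]$. By Lemmas \ref{weights} (i) and \ref{local}, $\RHom(K(Y'),\Delta_O)$ lies in degree $0$ and has associated graded $\Lambda\otimes H_*(Y_S'^\lambda)$. The filtration comes from the first argument, so it is compatible with $\Lambda\rtimes A$. The claim follows.

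(ii) The same computation applies to the pair $(L/C^\circ,\emptyset)$ over $U_O$. It shows that $\Lambda\rtimes A\to\RHom(\Delta_O,\Delta_O)$ is an isomorphism. The ring $\Lambda\rtimes A$ has finite global dimension, so (ii) follows.

(iii) We first show that $K(Y')$ lies in the thick subcategory generated by the $\Delta_O$, by induction on the dimension of the image of $Y'$. We may assume that $Y'$ is connected, with image $\overline O$. Blow up to obtain an adapted pair $(Y'',D'')$. By Lemma \ref{basic} (iii), (iv) and induction, it suffices to show $K(Y'',D'')\in\langle\Delta_O\rangle$. By Proposition \ref{excision} this can be checked over $U_O$. There $Y''=L\times^CY''_N$, with $Y''_N$ smooth and projective. So $K(Y'',D'')$ is the direct image of a complex on $[\cfr/C]$ built from the sheaves $\Ocal_\cfr\otimes H^j(Y''_N,\Omega^p)$. By Hodge theory $C^\circ$ acts trivially on these cohomology groups, which proves the claim.

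By Proposition \ref{excision}, $\RHom(\Gcal,\Delta_O)=0$ if $\Gcal\in\Ccal$ is supported over a closed $L$-stable subset of $V$ that does not meet $O$. Hence the $\langle\Delta_O\rangle$ form a semi-orthogonal decomposition of $\Ccal$, which gives the extension. For the same reason
\[\RHom(\D\Delta_{O'},\Delta_O)=\RHom(\D\Delta_O,\Delta_{O'})\]
vanishes unless $O\le O'$ and $O'\le O$. So it remains to prove \eqref{pairing} for $\Fcal=J_O(M_O)$, and we may do so over $U_O$. The canonical bundle of $X_O$ is equivariantly trivial, so there $\D J_O(M_O)$ agrees with $J_O(\RHom_\Lambda(M_O,\Lambda))$. Now apply (ii).
\end{proof}

All the complexes $\RHom$ above commute with flat base change over $\Ocal(\lfr)^L$. Hence the proposition also holds on $[\hat X/L]$, for the thick subcategory generated by the $\hat K(Y)$ and for modules over $\hat\Lambda\rtimes A$. The ring $\hat\Lambda$ is local. The objects $J_O(\rho)$ are supported over $0\in\Spec\Ocal(\lfr)^L$ and are not changed by completion. By Lemma \ref{completion} we may view them as complexes on $[X_{\check G}/\check G]$.

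\section{Standard modules over the Iwahori-Hecke algebra}

We use only the following properties of $R_G$: it is a fully faithful $\Zfr$-linear functor of the form $\Scal\otimes^L_\Hcal-$, and the Bernstein subalgebra $\Ocal(\check T)\subset\Hcal$ acts on $\Scal$ through ${\bf X}_{\check B}\to\check T$. The last property is the compatibility with induction from the torus.

\subsection{The Kazhdan-Lusztig classification}

For $N\in O$ let $\Bcal_{N,\theta}$ be the fiber of $Y_\theta\to V$ over $N$. Let $\Sigma_O$ be the set of irreducible representations of $A$ that occur in $\bigoplus_\theta H_*(\Bcal_{N,\theta})$. It is stable under duality, since homology is defined over $\mathbb Q$. For $\rho\in\Sigma_O$ write $\pi_{O,\rho}=\pi_{s,N,\rho}$, normalized as in \cite[4.1]{Hel}. We need three known facts.
\begin{enumerate}
\item[(a)] The generalized $\theta$-eigenspace of $\Ocal(\check T)$ on $\pi_{O,\rho}$ has the same dimension as $(H_*(\Bcal_{N,\theta})\otimes\rho)^A$.
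\item[(b)] The module $\pi_{O,\rho}$ has a unique maximal submodule, with simple quotient $\bar\pi_{O,\rho}$. Every simple module with central character $s$ arises in this way exactly once. The constituents of the maximal submodule are of the form $\bar\pi_{O',\rho'}$ with $O'>O$.
\item[(c)] The dimensions of the generalized eigenspaces of $\Ocal(\check T)$ on a finite dimensional module determine its composition factors.
\end{enumerate}
For (a) and (b) see \cite[Theorem 7.12]{KL} and \cite[8.1, Theorem 8.6.23]{CG}. Statement (c) is the linear independence of formal characters, proved for graded Hecke algebras in \cite[Theorem 5.5]{EM} and \cite[Theorem 4.4.2]{BC}. It transfers to $\Hcal$ by Lusztig's reduction theorems \cite{Lu}, as centralizers of semi-simple elements of $\check G$ are connected. For $\GL_n$ the group $A$ is trivial, and $\pi_{s,N}={\rm LL^{mod}}(s,N)$ by the induction theorem \cite[6]{KL}, see \cite[4.1]{Hel}.

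\begin{lem}\label{springer}
{\rm(i)} The variety $(Y_\theta)_S^\lambda=\Bcal_{N,\theta}^\lambda$ has only cohomology of type $(p,p)$. Its total homology is isomorphic to $H_*(\Bcal_{N,\theta})$ as a representation of $A$.\\
{\rm(ii)} If $\rho\in\Sigma_O$, then all irreducible constituents of the $A$-module $\Lambda\otimes\rho$ lie in $\Sigma_O$.
\end{lem}
\begin{proof}
(i) The variety $(Y_\theta)_S$ retracts onto $\Bcal_{N,\theta}$. So the second assertion follows from its Bia{\l}ynicki-Birula decomposition.

The element $s'=s\,h(q^{1/2})$ centralizes the $\mathfrak{sl}_2$-triple. Let $\check G'$ be its centralizer and $\Bcal'_N$ the Springer fiber of $N$ for $\check G'$. Then $C^r$ is the reductive part of the centralizer of $N$ in $\check G'$. Since $\tau$ acts trivially on $\Bcal^s$, the union of the $\Bcal_{N,\theta}^\lambda$ is the locus in the Springer fiber fixed by $s'$ and $h$. This is a disjoint union of copies of $(\Bcal'_N)^h$. The Bia{\l}ynicki-Birula decomposition of the resolved Slodowy slice identifies $H^*((\Bcal'_N)^h)$ with $H^*(\Bcal'_N)$, equivariantly for $A$ and up to Tate twists. By \cite[Theorem 3.9]{DLP} the homology of $\Bcal'_N$ is spanned by algebraic cycles. This proves (i). It also shows that $\Sigma_O$ is the set of constituents of $H^*(\Bcal'_N)$.

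(ii) By \cite[\S3]{RR}, the equivariant constructible derived category of the nilpotent cone of $\check G'$ is an orthogonal direct sum of two subcategories. One is generated by the simple summands of the Springer sheaf ${\bf S}$, and the other by the remaining simple perverse sheaves. Let $j$ be the inclusion of the orbit of $N$, and $\mathcal L_{\rho'}$ the local system attached to a constituent $\rho'$ of $\Lambda\otimes\rho$. As $\Lambda=H^*(B(C^r)^\circ)$ and $H_*(\Bcal'_N)$ are even,
\[{\rm Ext}^*({\bf S},Rj_*\mathcal L_{\rho'})\cong(\Lambda\otimes H_*(\Bcal'_N)\otimes\rho')^A.\]
This is non-zero, since the first two factors are degreewise self-dual. Hence the indecomposable object $Rj_*\mathcal L_{\rho'}$ lies in the first subcategory. So does ${\rm IC}(\mathcal L_{\rho'})$, which maps non-trivially to a shift of it. Thus ${\rm IC}(\mathcal L_{\rho'})$ is a summand of ${\bf S}$, and $\rho'$ occurs in the stalk $H^*(\Bcal'_N)$.
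\end{proof}

\subsection{The image of a standard module}

\begin{proof}[Proof of Theorem \ref{theogeneral}]
\emph{Step 1: composition factors.} For an irreducible representation $\rho$ of $A$ put $\pi'_{O,\rho}=\RHom(\Scal,J_O(\rho))$. By Lemma \ref{completion}, Proposition \ref{structure} (i) and Lemma \ref{springer} (i), this is an $\Hcal$-module in degree $0$ whose generalized $\theta$-eigenspace is $(H_*(\Bcal_{N,\theta})\otimes\rho)^A$. So it vanishes if $\rho\notin\Sigma_O$. If $\rho\in\Sigma_O$, it has the same composition factors as $\pi_{O,\rho}$, by (a) and (c).

\emph{Step 2: $J_O(\rho)$ lies in the image of $R_G$.} The indecomposable summands of $\hat\Scal$ correspond to the indecomposable projective $\hat\Hcal$-modules. Let $\Pcal_{O,\rho}$ correspond to the projective cover of $\bar\pi_{O,\rho}$. By Step 1 the complex $\RHom(\Pcal_{O,\rho},J_{O'}(\rho'))$ lies in degree $0$. Its dimension is $[\pi_{O',\rho'}:\bar\pi_{O,\rho}]$ if $\rho'\in\Sigma_{O'}$, and $0$ otherwise.

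Apply Proposition \ref{structure} (iii) to $\Fcal=\D\Pcal_{O,\rho}$. By \eqref{pairing} the derived fiber of each $M_{O'}$ lies in degree $0$. So $M_{O'}$ is projective and determined by these dimensions. By (b), $\D\Pcal_{O,\rho}$ is a successive extension of
\[J_O(\hat\Lambda\otimes\rho^\vee)\quad\text{and of objects}\quad J_{O'}(\hat\Lambda'\otimes\rho')\ \text{with}\ O'<O,\ \rho'\in\Sigma_{O'},\]
where $\Lambda'$ is the ring attached to $O'$. In particular $\Pcal_{O,\rho}$ and its dual are supported over $\overline O$ and are non-zero over $O$. As $\hat\Scal$ is self-dual, $\D$ permutes its indecomposable summands, and we have just seen that it preserves the orbit in the label. By induction on $O$ we obtain
\[J_O(\hat\Lambda\otimes\rho)\in\Ccal_{\le O}:=\langle\Pcal_{O',\rho'}\mid O'\le O\rangle\qquad\text{for all }\rho\in\Sigma_O.\]
Write $\Lambda=\Sym\mathfrak a$ for an $A$-stable space $\mathfrak a$ of homogeneous generators. The Koszul resolution of $\rho$ has terms $\hat\Lambda\otimes\bigwedge^j\mathfrak a\otimes\rho$. By repeated use of Lemma \ref{springer} (ii), all constituents of $\bigwedge^j\mathfrak a\otimes\rho$ lie in $\Sigma_O$. Hence $J_O(\rho)\in\Ccal_{\le O}\subset\langle\hat\Scal\rangle$. So the counit $R_G(\pi'_{O,\rho})\to J_O(\rho)$ is an isomorphism after completion. Both sides are supported over $s$, so it is an isomorphism.

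\emph{Step 3: $\pi'_{O,\rho}\cong\pi_{O,\rho}$.} Since $J_O(\rho)\in\Ccal_{\le O}$, we have ${\rm Ext}^*_\Hcal(\pi'_{O,\rho},\bar\pi_{O',\rho'})=0$ for all $O'>O$. By Step 1 and (b), any simple quotient of $\pi'_{O,\rho}$ is therefore $\bar\pi_{O,\rho}$. By the same vanishing, a surjection $\pi'_{O,\rho}\to\bar\pi_{O,\rho}$ lifts to $\pi_{O,\rho}$. The lift is surjective by (b), and bijective by Step 1. This proves the formula.

\emph{Step 4: the support.} In $X$ the set \eqref{support} becomes
\begin{equation}\label{localsupport}
\{(x,v)\in X\mid x\text{ nilpotent},\ v\in\overline O\},
\end{equation}
and it clearly contains the support of $J_O(\rho)$. Conversely let $(x,v)$ be a point of this set, and write $\Delta_O=K(Y,D)$. The unipotent group $\exp(\C x)$ has a fixed point $y$ on the projective variety $f^{-1}(v)$. It acts trivially on the normal lines to the components of $D$ through $y$. So the vector field of $x$ vanishes at $y$ as a section of $T_Y(-\log D)$, that is, $(x,y)\in Z(Y,D)$. Hence the unit of $\Delta_O$ is non-zero at $(x,v)$.

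As $\Lambda$ is graded and finite over $\Ocal(\lfr)^L$, and $x$ is nilpotent, the augmentation ideal of $\Lambda$ acts topologically nilpotently on the cohomology of the stalk. By Nakayama's lemma $\Delta_O\otimes^L_\Lambda\C$ has non-zero stalk at $(x,v)$. This stalk is an algebra, so its unit is non-zero. The unit is $A$-invariant, so $(x,v)$ lies in the support of $J_O({\bf 1})$.
\end{proof}

The part of \eqref{localsupport} lying over an orbit $O'$ with stabilizer $C'$ has dimension
\begin{equation}\label{dimension}
\dim L-{\rm rk}\,C',
\end{equation}
since the nilpotent elements have codimension ${\rm rk}\,C'$ in $\Lie C'$.

\begin{cor}\label{notCM}
Let $N$ be distinguished but not regular, and let $s=h(q^{-1/2})$. Then $R_G(\pi_{s,N,{\bf 1}})$ is not a shift of a Cohen-Macaulay sheaf.
\end{cor}
\begin{proof}
The orbit of $N$ is open in $V$, and $C^\circ$ is central in $\check G$. For every other orbit the cocharacter $\lambda$ is not central. By \eqref{dimension}, $\{0\}\times V$ is the only component of maximal dimension of \eqref{localsupport}. As $L$ is not a torus, the set also contains points $(x,0)$ with $x\ne0$. So the support is connected and not equi-dimensional.
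\end{proof}

\section{The general linear group}

In this section $\check G=\GL_n$ and $\gfr=\Lie\check G$. All stabilizers $C$ are connected.

\subsection{Schubert cells}

\begin{lem}\label{schubert}
Let $Q\subset\Bcal$ be a locally closed union of Schubert cells. Then the complexes $\Omega(Q)$ and $\Omega_c(Q)$ on $\Bcal$ lie in degrees $\le0$. Every element of $\check T$ acts unipotently on the fiber of the sheaf $H^0(\Omega(Q))$ at the base point.
\end{lem}
\begin{proof}
By \eqref{triangle} and its dual it suffices to treat a single cell, attached to $w\in W$. We form logarithmic fixed point schemes for the action of $\gfr$. That of $\Bcal$ is the Grothendieck resolution $\tilde\gfr$.

For a simple reflection $\sigma$, let ${\bf Y}_\sigma\subset\Bcal\times\Bcal$ be the corresponding orbit closure, with the diagonal as boundary. An element of $\mathfrak b=\Lie\check B$ acts on the Schubert line of $\sigma$ by a vector field $(a+bz)z\partial_z$, where $a,b$ are independent linear forms on $\mathfrak b$. So the logarithmic fixed point scheme $Z_\sigma$ of ${\bf Y}_\sigma$ is given by $a+bz=0$. It is the reduced irreducible component of $\tilde\gfr\times_\gfr\tilde\gfr$ indexed by $\sigma$.

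Let $w=\sigma_1\cdots\sigma_l$ be a reduced expression. The logarithmic tangent bundle of the Bott-Samelson variety ${\bf Y}_{\sigma_1}\times_\Bcal\dots\times_\Bcal{\bf Y}_{\sigma_l}$ is the fiber product of those of the factors, along their surjections to $T_\Bcal$. So its logarithmic fixed point scheme is the derived fiber product $Z_{\sigma_1}\times_{\tilde\gfr}\dots\times_{\tilde\gfr}Z_{\sigma_l}$. The direct image of its structure sheaf is the convolution of the $\Ocal_{Z_{\sigma_j}}$. By the theorem of Bezrukavnikov and Riche \cite[\S2]{BR}, this convolution is the structure sheaf of the component of $\tilde\gfr\times_\gfr\tilde\gfr$ indexed by $w$, and that component is Cohen-Macaulay.

Fixing the first flag, we obtain a Cohen-Macaulay sheaf $\mathcal K$ of dimension $\dim\mathfrak b$ on $\mathfrak b\times\Bcal$. By \eqref{koszul} and duality, the derived restrictions of $\mathcal K$ and of its dualizing sheaf to $\{0\}\times\Bcal$ are $\Omega(Q)$ and $\Omega_c(Q)$. Hence both lie in degrees $\le0$. Finally $\mathcal K$ is a sheaf of algebras that is cyclic as a module, so it is generated by the $\check T$-invariant section $1$.
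\end{proof}

\begin{prop}\label{CM}
For every orbit $O\subset V$ the complex $\Delta_O$ is a maximal Cohen-Macaulay sheaf on $X$, generated by its $L$-invariant sections.
\end{prop}
\begin{proof}
We recall Zelevinsky's construction \cite{Ze}. Number the eigenspaces $E_j$ of $s$, inserting zero spaces where necessary, so that $V=\bigoplus_j{\rm Hom}(E_j,E_{j+1})$. Let $P$ be the stabilizer of the flag $(E_{\le j})_j$, with Levi subgroup $L$ and opposite unipotent radical $U^-$. After conjugation we may assume $\check B\subset P$. View $U^-$ as an open subset of the variety $\check G/P$ of flags $(F_j)_j$.

The $P$-invariant condition that $F_j\subset E_{\le j+1}$ for all $j$ cuts out $1+V$ in $U^-$. For $F_j=(1+v)E_{\le j}$ and $l\le j$ one has
\[\dim(F_j\cap E_{\le l})=\dim E_{<l}+\dim\ker(v^{j-l+1}|_{E_l}).\]
The numbers on the left determine the $P$-orbit of the flag, and those on the right determine the $L$-orbit of $v$. Hence $1+O$ is the intersection of $U^-$ with a $P$-orbit.

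The pre-image $Q\subset\Bcal$ of that orbit is a locally closed union of Schubert cells. It meets the open subset $U^-\times P/\check B$ of $\Bcal$ in $O\times P/\check B$. On this open subset $\Omega(Q)$ has $\Omega(O)\boxtimes\Ocal_{P/\check B}$ as a $\check T$-equivariant direct summand, and similarly for $\Omega_c$. By Lemma \ref{schubert}, $\Omega(O)$ and $\Omega_c(O)$ lie in degrees $\le0$. Moreover $\check T$ acts unipotently on the fiber of $H^0(\Omega(O))$ at $0$. This fiber is an algebraic representation of $L$, so $L$ acts trivially.

Now $\Omega(O)$ and $\Omega_c(O)$ are the restrictions to $x=0$ of the graded complexes $\Delta_O$ and $\D\Delta_O$ on $\lfr\times V$. By the graded Nakayama lemma both $\Delta_O$ and $\D\Delta_O$ lie in degrees $\le0$. As each is the dual of the other, both also lie in degrees $\ge0$. So $\Delta_O$ is a maximal Cohen-Macaulay sheaf. Its fiber at $(0,0)$ is a trivial representation of the reductive group $L$, and so is spanned by images of invariant sections. The grading and $\tau$ together contract $X$ to $(0,0)$, so these sections generate $\Delta_O$.
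\end{proof}

\subsection{Flat limits of orbit closures}

\begin{proof}[Proof of Theorem \ref{theoGLn}]
Neither side changes when $\varphi$ is replaced by $s=\varphi^{\rm ss}$. Let $O\subset V$ be the orbit of $N$ and write $\Delta_O=K(Y,D)$. By \eqref{functions} and Proposition \ref{CM}, $\Delta_O$ is generated by $1$ over $\Ocal_X\otimes\Lambda$. Hence it is the structure sheaf of a closed subscheme
\[\Gamma\subset X\times\Spec\Lambda,\]
which is finite over $X$ and Cohen-Macaulay of pure dimension $\dim L$.

Let $O'<O$, with base point $N'$ and cocharacter $\lambda'$. By Lemma \ref{weights} (ii), the vector field of $d\lambda'$ has no zero on $f^{-1}(N')$ as a section of $T_Y(-\log D)$. So the point $(d\lambda',N')\in X_{O'}$ is not in the support of $\Delta_O$. Therefore the generic point of $X_O$ is the only associated point of $\Delta_O$. As $\Delta_O=\Ocal_{X_O}$ over $U_O$, the scheme $\Gamma$ is the reduced closure of the graph of $X_O\to\Spec\Lambda$.

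The rank of the stabilizer of $N'\in V$ in $L$ is the number $\dim\ker N'$ of its Jordan blocks. For $N'\in\overline O$ this is at least $e=\dim\ker N=\dim\Lambda$. By \eqref{dimension} the fiber $\Gamma_0$ of $\Gamma$ over the origin has dimension at most $\dim L-e$. As $\Gamma$ is Cohen-Macaulay and $\Lambda$ is regular, $\Gamma\to\Spec\Lambda$ is flat along $\Gamma_0$, and $\Gamma_0$ is Cohen-Macaulay of dimension $\dim L-e$. Theorem \ref{theogeneral} now gives
\[R_G({\rm LL^{mod}}(s,N))=\Delta_O\otimes^L_\Lambda\C=\Ocal_{\Gamma_0},\]
with support \eqref{localsupport}.

It remains to compare $\Gamma$ with $\Gamma_{\bf m}$. The group $C^r$ is the product of the general linear groups of the eigenspaces of $s$ on the spaces $\ker N^r/(\ker N^{r-1}+N\ker N^{r+1})$. So $x\mapsto s\exp x$ identifies $\hat\Lambda$ with the complete local ring of $\Theta_{\bf m}$ at the image of $(s,N)$. The map $X_{\bf m}\to\check T/W$ factors through a finite map $\Theta_{\bf m}\to\check T/W$, whose points above $s$ correspond to the orbits in $V$ of Jordan type ${\bf m}$. Hence Lemma \ref{completion} identifies $[X_{\bf m}/\check G]\times_{\Theta_{\bf m}}\Spec\hat\Lambda$ with $[\hat X_O/L]$. Scheme-theoretic closure commutes with flat base change, so
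\[[\Gamma_{\bf m}/\check G]\times_{\Theta_{\bf m}}\Spec\hat\Lambda\cong[\hat\Gamma/L].\]
Thus $X_{[s,N]}=\check G\times^L\Gamma_0$, and $\Gamma_{\bf m}$ is flat along this fiber. Every closed point of $\Theta_{\bf m}$ arises in this way. Finally, if $s$ is regular then $L$ is a torus, $\Gamma=\cfr\times\overline O$ and $\Gamma_0=\overline O$.
\end{proof}

\begin{cor}\label{generic}
If the orbit $O$ of $N$ is open in $V$, then $X_{[s,N]}$ is the scheme-theoretic fiber of $X_{\GL_n}\to\check T/W$ over $s$. In particular all closed fibers of this morphism are Cohen-Macaulay.
\end{cor}
\begin{proof}
By Proposition \ref{structure} (iii) and \eqref{functions}, $\Ocal_X$ is a successive extension of the sheaves $\Delta_{O'}$, with $\Delta_O$ as a quotient. Taking invariants, $\Ocal(X)^L=\Ocal(\lfr)^L$ surjects onto $\Lambda$. By Proposition \ref{CM} the kernel of $\Ocal_X\to\Delta_O$ is generated by invariant functions. They vanish at $(0,0)$, so they lie in the augmentation ideal $\mathfrak m$ of $\Ocal(\lfr)^L$. Hence $\Ocal_X/\mathfrak m\Ocal_X=\Delta_O/\mathfrak m\Delta_O=\Ocal_{\Gamma_0}$.
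\end{proof}

\begin{expl}\label{nonreduced}
Let $n=16$, let the spaces $E_j$ have dimensions $1,2,3,4,3,2,1$, and let $O$ be open. Consider the open substack of $[X/L]$ on which the first three components of $v$ are injective and the last three are surjective. It classifies a four-dimensional space with an endomorphism and two stable complete flags. On it, $\Gamma$ is the component of the Steinberg scheme of $\mathfrak{gl}_4$ indexed by the longest element, and $\Gamma\to\Spec\Lambda$ is the map to the Cartan subalgebra. By \cite[2.4]{BHS}, the cycle of the zero fiber is a sum of non-zero effective cycles with the Kazhdan-Lusztig numbers $P_{1,w}(1)$, $w\in\mathfrak S_4$, as coefficients. Since $P_{1,3412}(1)=2$, the scheme $X_{[s,N]}$ is not generically reduced.
\end{expl}

\section{An example in type $F_4$}

Let $\check G$ be of type $F_4$, let $N$ be of class $F_4(a_3)$ and let $s=h(q^{-1/2})$. The weighted Dynkin diagram is $0200$. So $V=\C^2\otimes\Sym^2\C^3$ is the space of pairs of ternary quadratic forms, and $L$ is the image of $\GL_2\times\GL_3$ in $\GL(V)$. The orbit $O$ of $N$ is open and consists of the pairs of conics that meet in four distinct points. The group $C=A=\mathfrak S_4$ permutes these points, so $L\to O$ is the torsor of their orderings, and $\Lambda=\C$.

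Every irreducible representation of $\mathfrak S_4$ except the sign lies in $\Sigma_O$, by \cite[13.3]{Carter}. The corresponding standard modules are simple and square integrable, by \cite[8]{KL}. Let $\rho$ be the two-dimensional one.

\begin{proof}[Proof of Theorem \ref{theoF4}]
By Theorem \ref{theogeneral} we have $R_G(\pi)=(\Delta_O\otimes\rho)^A$. Over $O$ this is a non-zero vector bundle in degree $0$. We show that its restriction to a slice has a bigraded Euler characteristic with a negative coefficient. Since the slice is smooth over $[V/L]$, this forces cohomology in an odd degree.

\emph{The slice.} In coordinates $w,z,y$ put
\[S=\{(yw-z^2,\ y^2+ayw+bzw+cw^2)\mid a,b,c\in\C\},\]
and let $N'$ be the point $a=b=c=0$. The base scheme of such a pair lies in the chart $w=1$ and is given by $y=z^2$ and $z^4+az^2+bz+c=0$. Restriction to the base scheme of $N'$ identifies $V/\mathfrak{gl}_2N'$ with $(\C[z]/z^4)^2$. The image of $\mathfrak{gl}_3$ is spanned by $(\ell,2z^2\ell)$, $(z\ell,0)$ and $(z^2\ell,0)$ for $\ell=1,z,z^2$. So it has the basis
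\[(z,0),\ (z^2,0),\ (z^3,0),\ (1,2z^2),\ (0,z^3).\]
The tangent space $\wfr$ of $S$ has the basis $(0,1),(0,z),(0,z^2)$, and hence is a complement to $[\lfr,N']$.

Give $w,z,y$ the degrees $0,1,2$ and the two forms the degrees $2,4$. This defines a cocharacter of $L$ that contracts $S$ to $N'$. These two properties of $S$ are all that was used to prove \eqref{slice}. Recording the degrees of functions by a variable $t$, we have the characters
\begin{align*}
\wfr^\vee&=t^4+t^3+t^2,\qquad\lfr^\vee=2t^2+2t+4+2t^{-1}+2t^{-2},\\
V^\vee&=t^4+t^3+3t^2+2t+3+t^{-1}+t^{-2}.
\end{align*}
So the dual of the Lie algebra of the stabilizer of $N'$ has character $\lfr^\vee-V^\vee+\wfr^\vee=1+t^{-1}+t^{-2}$.

The pre-image of $S$ in $L$ is the complement $\mathfrak h^{\rm reg}$ of the root hyperplanes in $\mathfrak h=\{z_1+\dots+z_4=0\}$. Let $u$ record the grading of \eqref{koszul}. Let $T_g(u,t)$ be the bigraded Lefschetz trace of $g\in\mathfrak S_4$ on the global sections of $\Omega(\mathfrak h^{\rm reg})$, so that $p$-forms are counted with $(-u)^p$. As $\mathfrak h\to S$ is finite, we may compute this complex over $\mathfrak h$. The character of $\rho$ is $2$ on the Klein four-group, $-1$ on $3$-cycles and $0$ elsewhere. By \eqref{slice} the Euler characteristic in question is
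\begin{equation}\label{series}
\chi(u,t)=\frac{T_1+3T_{(12)(34)}-4T_{(123)}}{12\,(1-u)(1-ut^{-1})(1-ut^{-2})}\in\mathbb Z(\!(t)\!)[\![u]\!].
\end{equation}

\emph{The traces.} For a $g$-stable subspace $H\subset\mathfrak h$ the trace of $g$ on $\Omega(H)$ is $\det(1-utg|H)/\det(1-tg|H)$. By the dual of \eqref{triangle}, traces are additive over $g$-stable smooth strata, a stratum of codimension $j$ being counted with $u^j$. M\"obius inversion gives
\[T_g=\sum_H\mu_g(H)\,u^{{\rm codim}\,H}\,\frac{\det(1-utg|H)}{\det(1-tg|H)}.\]
Here $H$ runs over the $g$-stable intersections of root hyperplanes, and $\mu_g$ is the M\"obius function of this poset.

For $g=(12)(34)$ these subspaces are $\mathfrak h$, two planes with $\mu_g=-1$, a fixed line with $\mu_g=1$, two lines on which $g=-1$ with $\mu_g=-1$, and the origin with $\mu_g=2$. For $g=(123)$ they are $\mathfrak h$, a fixed line with $\mu_g=-1$, and the origin with $\mu_g=0$. With $\xi=\frac{1-ut}{1-t}$ and $\eta=\frac{1+ut}{1+t}$ we find
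\begin{align*}
T_1&=\xi^3-6u\xi^2+11u^2\xi-6u^3=(1-u)\,\frac{(1-2u+ut)(1-3u+2ut)}{(1-t)^3},\\
T_{(12)(34)}&=\xi\eta^2-2u\xi\eta+u^2\xi-2u^2\eta+2u^3=\frac{1-u}{1+t}\Big(\frac{(1-u)(1-ut)}{1-t^2}-2u^2\Big),\\
T_{(123)}&=\frac{1-u^3t^3}{1-t^3}-u^2\xi=(1-u)\,\frac{(1-ut)(1+u+ut)}{1-t^3}.
\end{align*}
The quotients $T_g/(1-u)$ are quadratic polynomials in $u$, with the following values.
\[\begin{array}{c|c|c|c}
&g=1&g=(12)(34)&g=(123)\\ \hline
u=t&1-2t&1-2t&1+t\\
u=t^2&1+3t+t^2-2t^3&1-t+t^2-2t^3&1+t^2+t^3
\end{array}\]
So the quadratic polynomial $(T_1+3T_{(12)(34)}-4T_{(123)})/(12(1-u))$ takes the value $-t$ at $u=t$ and $-t^3$ at $u=t^2$. These are the values of $-u^2t^{-1}$. By \eqref{series},
\[\chi(u,t)=\chi(0,t)-\frac{u^2t^{-1}}{(1-ut^{-1})(1-ut^{-2})}.\]
The coefficient of $u^2t^{-1}$ is $-1$, which proves the theorem.
\end{proof}

\end{document}
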